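\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\cc}{\mathcal{C}}

\begin{document}

\title[The limits of the explicit Decomposition Theorem]
{The limits of the explicit Decomposition Theorem for Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schubert varieties in Grassmannians always have small resolutions, and their
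intersection cohomology is expressed by Gaussian binomials. We show that no
such description extends to two-step flag varieties. We determine the
Decomposition Theorem for a sequence of Schubert varieties defined by ten rank
conditions, with ranks linear in one parameter; the multiplicities are coloured
partition numbers. It follows that the intersection Poincar\'e polynomials and
certain Kazhdan--Lusztig polynomials of this sequence are not $q$-holonomic, so
that no multisum of Gaussian binomials computes them. We also prove that it is
undecidable whether a linear family of Schubert varieties has a member with a
small resolution.
\end{abstract}

\maketitle

\section{Introduction}

According to the Decomposition Theorem \cite{BBD}, the direct image of the
constant sheaf under a resolution of singularities is a direct sum of shifted
intersection cohomology complexes. The theorem does not say which complexes
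occur, nor how often. For Schubert varieties this question is tied to the
computation of Kazhdan--Lusztig polynomials \cite{KL}. Any single case can be
settled by recursion (see for instance \cite{CFS}, \cite{Fr2}), but one would
like to have formulas.

In Grassmannians such formulas exist. Lascoux and Sch\"utzenberger \cite{LS}
described the Kazhdan--Lusztig polynomials, and Zelevinsky \cite{Ze} proved that
every Schubert variety has a small resolution. His resolutions are towers of
Grassmann bundles, selected by linear inequalities among the ranks, so the
intersection Poincar\'e polynomial is a product of Gaussian binomials. For a
special Schubert variety $\{V:\dim V\cap F\geq i\}$, Franco \cite{Fr} made the
Decomposition Theorem explicit for the standard non-small resolution: the
supports are selected by linear inequalities, and the multiplicities are Betti
numbers of Grassmannians. The Kazhdan--Lusztig polynomials are also known for
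the other Hermitian symmetric spaces \cite{Boe}, and the small resolutions are
classified in the minuscule case \cite{Pe}.

It is natural to hope for a similar picture in any flag variety, \emph{as long
as the number of rank conditions is kept fixed}. The formulas would grow more
complicated with the number of conditions, but they would be uniform in the
ranks. Let us speak of a \emph{linear family} of Schubert varieties when the
number of conditions is fixed and all the dimensions involved are affine linear
functions of parameters in $\bN=\{0,1,2,\dots\}$.

\emph{The purpose of this paper is to prove that this hope fails as soon as the
Grassmannian is replaced by a variety of two-step flags $U\subseteq V$, both for
intersection cohomology and for the existence of small resolutions.}

In \S 2 we introduce a natural resolution $\pi:\tS\to\Sc$ of a Schubert variety
of two-step flags, and in \S 3 we bound the dimensions of the strata of
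$\tS\times_{\Sc}\tS$ by a quadratic function. If we impose nine conditions on
$V$ and a single special condition on $U$, the quadratic part is the Tits form
of a wild quiver. Because this form is indefinite, $\pi$ can be small everywhere
except over one very deep stratum.

We exploit this in \S 4. Let $p(k)$ be the number of ten-coloured partitions of
$k$:
\begin{equation}\label{partitions}
\sum_{k\geq0}p(k)q^k=\prod_{i\geq1}(1-q^i)^{-10}.
\end{equation}
We obtain a linear family $\Sc_N$, $N\geq1$, with smooth Schubert subvarieties
$\Delta_N\subset\Sc_N$, such that
\begin{equation}\label{introdec}
R\pi_*\bQ_{\tS_N}[\dim\Sc_N]\cong IC^{\bullet}_{\Sc_N}\oplus
\bigoplus_{k=0}^{3N}IC^{\bullet}_{\Delta_N}[3N-2k]^{\oplus p(\min(k,3N-k))}
\end{equation}
(Theorem \ref{decomposition} and Corollary \ref{family}).

In \S 5 we deduce that \emph{the intersection Poincar\'e polynomials of the
$\Sc_N$, and their Kazhdan--Lusztig polynomials along $\Delta_N$, satisfy no
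linear recurrence with coefficients in $\bQ[q,q^N]$} (Theorem \ref{noformula}).
Likewise, their values at $q=1$ satisfy no linear recurrence with coefficients
in $\bQ[N]$. This excludes every formula given by a multisum of Gaussian
binomials with a fixed number of summation indices, even if signs are allowed.
The statement on Kazhdan--Lusztig polynomials carries over to symplectic and
orthogonal Grassmannians (Corollary \ref{isotropic}).

In \S 6 we turn to small resolutions. We exhibit a two-parameter linear family
whose members have a small resolution exactly when the ratio of the parameters
is less than $\sqrt5$. More generally, \emph{the set of members of a linear
family which have a small resolution can encode the solutions of an arbitrary
Diophantine equation} (Theorem \ref{universality}). So no algorithm decides
whether this set is empty, and Zelevinsky's theorem has no extension to a
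classification by linear inequalities and congruences.

These results concern formulas and criteria that are uniform in the ranks. They
do not exclude combinatorial rules that sum over objects of unbounded size, and
the undecidability is about families, not about a single Schubert variety.

The closest earlier work is on tight monomials in quantum groups. Lusztig
\cite{Lu} tested smallness by a quadratic function that comes from the relative
positions of pairs of flags, and Reineke \cite{Re} used this criterion to show
that Lusztig's linear inequalities do not always suffice, even in type $A$; see
also \cite{BW} for Bott--Samelson resolutions. The count of \S 3 is an
adaptation of Lusztig's. The idea of controlling all small resolutions through
relative minimal models is due to Totaro \cite{To}, and it was applied to
Schubert varieties by Perrin \cite{Pe}. Polo \cite{Po} and Williamson \cite{Wi}
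found other senses in which Schubert singularities are arbitrarily complicated.
Their theorems concern the polynomials and the torsion that can occur, and leave
open the existence of uniform formulas.

\section{Notations and Basic Facts}

\subsection{}
Varieties are complex and cohomology has rational coefficients. If $X$ has no
odd cohomology, we put $P(X)=\sum_k\dim H^{2k}(X)q^k$. For a Schubert variety
$\Sc$ of dimension $n$ and a point $x\in\Sc$ we put
\[
IP(\Sc)=\sum_k\dim IH^{2k}(\Sc)\,q^k,\qquad
IP_x(\Sc)=\sum_k\dim\mathcal H^{2k-n}(IC^{\bullet}_{\Sc})_x\,q^k.
\]
The second polynomial is a Kazhdan--Lusztig polynomial \cite{KL}. We write
$\bG_k(E)$ for the Grassmannian of $k$-planes in $E$, and $\bF_{u,v}(E)$ for the
variety of flags $U\subseteq V\subseteq E$ with $\dim U=u$ and $\dim V=v$.

\subsection{}
A \emph{resolution} of an irreducible variety $X$ is a proper birational
morphism $\pi:Y\to X$ with $Y$ smooth; it need not be projective. It is
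\emph{small} if, for every $r>0$, the locus where the fibre has dimension at
least $r$ has codimension greater than $2r$. Stratifying $X$ by fibre dimension,
one sees that each of the following conditions is equivalent to smallness:
\begin{itemize}
\item $2\dim\pi^{-1}(S)<\dim X+\dim S$ for every irreducible closed subset
$S\subsetneq X$;
\item the complement of the diagonal in $Y\times_XY$ has dimension less than
$\dim X$.
\end{itemize}

The next lemma is a variant of Totaro's observation mentioned above.

\begin{lemma}\label{nef}
Let $\pi:Y\to X$ be a resolution such that $K_Y$ is $\pi$-nef. If $X$ has a
small resolution, then $\pi$ is small.
\end{lemma}

\begin{proof}
Let $\pi':Y'\to X$ be any resolution and let $S\subsetneq X$ be closed. It is
enough to prove that $\dim\pi^{-1}(S)\leq\dim\pi'^{-1}(S)$.

Let $C$ be a component of $\pi^{-1}(S)$, of codimension $c$ in $Y$. Choose a
common resolution $\varphi:Z\to Y$, $\varphi':Z\to Y'$ which dominates the
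blow-up of $C$. Let $E\subset Z$ be the prime divisor that comes from the
blow-up of the generic point of $C$. Write
\[
K_Z=\varphi^*K_Y+D=\varphi'^*K_{Y'}+D',
\]
where $D$ and $D'$ are effective and exceptional for $\varphi$ and $\varphi'$
respectively. The divisor $D'-D$ is $\varphi'$-nef, and
$\varphi'_*(D-D')=\varphi'_*D$ is effective. The negativity lemma
\cite[Lemma 3.39]{KM} says that these two facts imply that $D-D'$ is effective.

The coefficient of $E$ in $D$ is $c-1$. Since $Y'$ is smooth, its coefficient in
$D'$ is at least $\operatorname{codim}\varphi'(E)-1$. Hence the subvariety
$\varphi'(E)$ of $\pi'^{-1}(S)$ has codimension at most $c$ in $Y'$.
\end{proof}

\subsection{}\label{varieties}
Fix integers $0=k_0<k_1<\dots<k_g=m$ and three sequences in $\bN$,
\[
(a_1,\dots,a_m),\qquad(b_1,\dots,b_g),\qquad(c_1,\dots,c_m),
\]
with partial sums $i_k$, $j_h$ and $n_k$ respectively. We assume that
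\begin{equation}\label{admissible}
a_k\leq c_k\quad\text{and}\quad b_h\leq i_{k_h}-i_{k_{h-1}}
\qquad\text{for all $k$ and $h$},
\end{equation}
and we set $u=j_g$, $v=i_m$, $l=n_m$. Fix a flag
$F_1\subseteq\dots\subseteq F_m=\bC^l$ with $\dim F_k=n_k$. Let $\tS$ be the
variety of pairs of flags $Z_1\subseteq\dots\subseteq Z_g$ and
$W_1\subseteq\dots\subseteq W_m$ such that
\[
\dim W_k=i_k,\quad W_k\subseteq F_k,\qquad
\dim Z_h=j_h,\quad Z_h\subseteq W_{k_h}.
\]
If we choose $W_1,\dots,W_m,Z_1,\dots,Z_g$ in this order, we see that $\tS$ is a
tower of Grassmann bundles, of dimension
\[
n=\sum_ka_k(n_k-i_k)+\sum_hb_h(i_{k_h}-j_h).
\]
Towers of this kind go back to \cite{KeLa} and \cite{GM}. Define
\[
\pi:\tS\to\bF_{u,v}(\bC^l),\qquad
\pi(Z_\bullet,W_\bullet)=(U,V):=(Z_g,W_m),\qquad\Sc:=\pi(\tS).
\]
The variety $\Sc$ is closed, irreducible and stable under the stabilizer
$\mathbf P\subseteq GL_l$ of $F_\bullet$. So it is a Schubert variety. By
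(\ref{admissible}), at a general point of $\tS$ we have
$W_k\cap F_{k-1}=W_{k-1}$ and $Z_h\cap W_{k_{h-1}}=Z_{h-1}$, whence
$W_k=V\cap F_k$ and $Z_h=U\cap F_{k_h}$. Thus $\pi:\tS\to\Sc$ is a resolution,
and $\Sc$ is the closure of
\[
\{(U,V):\ \dim V\cap F_k=i_k,\ \ \dim U\cap F_{k_h}=j_h\ \text{ for all }k,h\}.
\]
In a \emph{linear family} the integers $g,k_1,\dots,k_g$ are fixed, while the
$a_k$, $b_h$, $c_k$ are affine linear functions of the parameters, with integer
coefficients.

\subsection{}\label{canonical}
For $k<m$ and $h<g$ we put
\begin{equation}\label{slack}
s_k=c_{k+1}-a_k-a_{k+1}+\sum_{h:\,k_h=k}b_h,\qquad
t_h=i_{k_{h+1}}-i_{k_h}-b_h-b_{h+1}.
\end{equation}
Let $w_k=c_1(W_k^\vee)$ and $z_h=c_1(Z_h^\vee)$; these classes are nef on $\tS$.
The tangent bundle of $\tS$ has a filtration with quotients
$\operatorname{Hom}(W_k/W_{k-1},F_k/W_k)$ and
$\operatorname{Hom}(Z_h/Z_{h-1},W_{k_h}/Z_h)$. Therefore
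\begin{align*}
-K_{\tS}={}&\sum_k\bigl((n_k-i_k)(w_k-w_{k-1})+a_kw_k\bigr)\\
&+\sum_h\bigl((i_{k_h}-j_h)(z_h-z_{h-1})+b_h(z_h-w_{k_h})\bigr).
\end{align*}
Modulo $w_m$ and $z_g$, which come from $\Sc$, this gives
$K_{\tS}\equiv\sum_{k<m}s_kw_k+\sum_{h<g}t_hz_h$. So \emph{$K_{\tS}$ is
$\pi$-nef whenever all the $s_k$ and $t_h$ are nonnegative}.

\subsection{}
The $\mathbf P$-orbit of a flag $(U,V)$ is determined by the dimensions of the
spaces $U\cap F_k$ and $V\cap F_k$. Each orbit is smooth and contains a dense
Schubert cell, so it is simply connected. As $\pi$ is $\mathbf P$-equivariant,
the Decomposition Theorem reads
\begin{equation}\label{general}
R\pi_*\bQ_{\tS}[n]\cong IC^{\bullet}_{\Sc}\oplus
\bigoplus_{O,\,i}IC^{\bullet}_{\overline O}[-i]^{\oplus m_{O,i}},
\end{equation}
where $O$ runs over the non-dense orbits in $\Sc$. Verdier duality gives
$m_{O,i}=m_{O,-i}$.

\section{The dimension of the fibre product}

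In this section we stratify $\tS\times_{\Sc}\tS$ and estimate the dimensions of
the strata. The following lemma will be applied first to the flags $W_\bullet$
and then to the flags $Z_\bullet$.

\begin{lemma}\label{pairs}
Let $E_1\subseteq\dots\subseteq E_g$ and $E'_1\subseteq\dots\subseteq E'_g$ be
subspaces of a vector space, with $\dim E_h=\dim E'_h=\nu_h$ and
$\dim E_h\cap E'_h=\nu_h-\delta_h$. Let $b_1,\dots,b_g\in\bN$ have partial sums
$j_h$, and let $e_0,\dots,e_g\in\bN$ with $e_0=e_g=0$. Let $\Omega$ be the
variety of pairs of flags $(Z_\bullet,Z'_\bullet)$ such that
\[
Z_h\subseteq E_h,\quad Z'_h\subseteq E'_h,\quad\dim Z_h=\dim Z'_h=j_h,\quad
\dim Z_h\cap Z'_h=j_h-e_h.
\]
\begin{enumerate}
\item If $\Omega\neq\emptyset$, then $|e_h-e_{h-1}|\leq b_h$ for all $h$, and
\begin{align*}
\dim\Omega\leq{}&\sum_hb_h(\nu_h-j_h)
-\sum_{h<g}e_h(\nu_{h+1}-\nu_h-b_h-b_{h+1})\\
&-\frac12\sum_h(e_h-e_{h-1})^2-\sum_h(b_h-e_{h-1}-e_h)\delta_h.
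\end{align*}
\item Assume that $|e_h-e_{h-1}|\leq b_h$ and $j_h+e_h\leq\nu_h-\delta_h$ for
all $h$. Assume also that either all the $\delta_h$ vanish, or there is $h_0<g$
such that $e_h=\delta_h=0$ for $h\neq h_0$. Then $\Omega\neq\emptyset$ and
equality holds in \textup{(1)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relative position of two such flags of the space $Z_g=Z'_g$ is a matrix
$\rho=(\rho_{xy})$ over $\bN$ whose $h$-th row and $h$-th column have sum $b_h$.
It is determined by
$\dim Z_h\cap Z'_{h'}=\sum_{x\leq h,\,y\leq h'}\rho_{xy}$. The increments of
$\dim Z_h\cap Z'_h$ and of $\dim(Z_h+Z'_h)$ are
\[
\sum_{\max(x,y)=h}\rho_{xy}=b_h-e_h+e_{h-1},\qquad
\sum_{\min(x,y)=h}\rho_{xy}=b_h+e_h-e_{h-1}.
\]
This proves the first assertion. Moreover $\sum_{y>h}\rho_{hy}\leq e_h$ and
$\sum_{y<h}\rho_{hy}\leq e_{h-1}$, so that $\rho_{hh}\geq b_h-e_{h-1}-e_h$.

Let $A=\bigoplus A_{xy}$, with $\dim A_{xy}=\rho_{xy}$. It carries the two flags
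$A_h=\bigoplus_{x\leq h}A_{xy}$ and $A'_h=\bigoplus_{y\leq h}A_{xy}$; let
$G_\rho\subseteq GL(A)$ be their common stabilizer. The pairs in $\Omega$ with
relative position $\rho$ are the images of $(A_\bullet,A'_\bullet)$ under the
injective maps in the vector space
\begin{equation}\label{Phi}
\Phi_\rho=\bigoplus_{x,y}\operatorname{Hom}(A_{xy},E_x\cap E'_y).
\end{equation}
The maps giving one pair form a free $G_\rho$-orbit. So these pairs, if there
are any, form a variety of dimension $\dim\Phi_\rho-\dim G_\rho$. We have
\begin{equation}\label{first}
\begin{split}
\dim\Phi_\rho&\leq\sum_{x,y}\rho_{xy}\nu_{\min(x,y)}-\sum_h\rho_{hh}\delta_h\\
&\leq\sum_h(b_h+e_h-e_{h-1})\nu_h-\sum_h(b_h-e_{h-1}-e_h)\delta_h.
\end{split}
\end{equation}

The stabilizer of $A_\bullet$ has dimension $\sum b_hj_h$. Hence
$\dim G_\rho=\sum b_hj_h-\dim O_\rho$, where $O_\rho$ is the variety of flags of
$A$ in relative position $\rho$ with respect to $A_\bullet$. Let $\mathcal A$ be
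the variety of pairs of flags $(I_\bullet,A''_\bullet)$ of $A$ with
$\dim I_h=j_h-e_h$, $\dim A''_h=j_h$ and $I_h\subseteq A_h\cap A''_h$. Choosing
$I_1,\dots,I_{g-1}$ and then $A''_{g-1},\dots,A''_1$, we see that $\mathcal A$
is a tower of Grassmann bundles. Its open subset where $I_h=A_h\cap A''_h$ for
all $h$ is identified with the union of the $O_\rho$ compatible with the given
$e_h$. Therefore
\begin{equation}\label{second}
\dim O_\rho\leq\dim\mathcal A=
\sum_{h<g}\bigl(e_h(b_h-e_h+e_{h-1})+e_hb_{h+1}\bigr).
\end{equation}
Since $\sum(e_h^2-e_he_{h-1})=\frac12\sum(e_h-e_{h-1})^2$, the bound follows
from (\ref{first}) and (\ref{second}).

(2) We first construct a compatible matrix. For each integer $r\geq1$ and each
maximal interval $\{x,\dots,y-1\}$ on which $e_h\geq r$, add $1$ to $\rho_{xy}$
and to $\rho_{yx}$. The off-diagonal entries of the $h$-th row then have sum
$|e_h-e_{h-1}|\leq b_h$, and we can fill in the diagonal. So the open subset of
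$\mathcal A$ above is not empty, and some compatible $\rho$ gives equality in
(\ref{second}). Fix such a $\rho$.

The $A_{xy}$ with $\min(x,y)\leq h$ have total dimension
$j_h+e_h\leq\dim E_h\cap E'_h$. Hence there is an injective map on $A$ sending
each $A_{xy}$ into $E_{\min(x,y)}\cap E'_{\min(x,y)}$. It lies in $\Phi_\rho$.

If all the $\delta_h$ vanish, both inequalities in (\ref{first}) are equalities.
In the other case the only off-diagonal entries of $\rho$ that can be nonzero
are $\rho_{h_0,h_0+1}=\rho_{h_0+1,h_0}=e_{h_0}$, and $E_{h_0+1}=E'_{h_0+1}$. So
they are equalities again.
\end{proof}

\begin{notations}
Let $d=(d_1,\dots,d_{m-1})$ and $e=(e_1,\dots,e_{g-1})$ have entries in $\bN$,
and put $d_0=d_m=e_0=e_g=0$. We denote by $\zc(d,e)$ the locus of the points
$(Z_\bullet,W_\bullet;Z'_\bullet,W'_\bullet)$ of $\tS\times_{\Sc}\tS$ where
\[
\dim W_k\cap W'_k=i_k-d_k,\qquad\dim Z_h\cap Z'_h=j_h-e_h.
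\]
The diagonal is $\zc(0,0)$. We call $(d,e)$ \emph{admissible} if
$|d_k-d_{k-1}|\leq a_k$ and $|e_h-e_{h-1}|\leq b_h$ for all $k$ and $h$. We set
\begin{equation}\label{Q}
\begin{split}
Q(d,e)={}&\frac12\sum_{k=1}^m(d_k-d_{k-1})^2+\frac12\sum_{h=1}^g(e_h-e_{h-1})^2
-\sum_{h=1}^g(e_{h-1}+e_h)d_{k_h}\\
&+\sum_{k<m}s_kd_k+\sum_{h<g}t_he_h.
\end{split}
\end{equation}
\end{notations}

\begin{proposition}\label{strata}
\begin{enumerate}
\item If $\zc(d,e)\neq\emptyset$, then $(d,e)$ is admissible and
$\dim\zc(d,e)\leq n-Q(d,e)$.
\item Assume that $v\leq n_1$ and that $(d,e)$ is admissible. Assume that, for
some $h_0<g$, we have $e_h=d_{k_h}=0$ for $h\neq h_0$ and
$j_{h_0}+e_{h_0}\leq i_{k_{h_0}}-d_{k_{h_0}}$. Then $\zc(d,e)$ is not empty and
has dimension $n-Q(d,e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{pairs} to $(W_\bullet,W'_\bullet)$, with
$E_\bullet=E'_\bullet=F_\bullet$. Then, for fixed $(W_\bullet,W'_\bullet)$,
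apply it to $(Z_\bullet,Z'_\bullet)$, with $E_h=W_{k_h}$, $E'_h=W'_{k_h}$ and
$\delta_h=d_{k_h}$. By (\ref{slack}) the two bounds add up to $n-Q(d,e)$. Under
the assumptions of (2), the second part of the lemma applies both times, because
$i_k+d_k\leq v\leq n_k$ by admissibility and $j_h\leq i_{k_h}$ by
(\ref{admissible}).
\end{proof}

\begin{remark}\label{Tits}
Suppose $g=2$, so that $U$ is subject to a single special condition. The
quadratic part of $Q$ is then
\[
\sum d_k^2-\sum d_kd_{k+1}+e_1^2-e_1d_{k_1}.
\]
This is the Tits form of the star whose arms have $2$, $k_1$ and $m-k_1$
vertices, the centre included. It is indefinite when
$1/k_1+1/(m-k_1)<1/2$. From now on we use $k_1=5$ and $m=10$.
\end{remark}

\section{Computation of the decomposition in a wild case}

\begin{notations}\label{block}
Let $\sigma,\tau,\xi,\zeta\in\bN$, not all zero. We put
\[
\alpha=(\tau+\zeta)+2(\sigma+\xi),\qquad\beta=2(\tau+\zeta)+5(\sigma+\xi),
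\]
so that
\begin{equation}\label{cone}
\beta-2\alpha=\sigma+\xi,\qquad5\alpha-2\beta=\tau+\zeta.
\end{equation}
We also put
\[
G(x,y)=5x^2-5xy+y^2+5\sigma x+\tau y,\qquad\Theta(x,y)=x^2+5xy+5y^2.
\]
Expanding both sides, one finds
\begin{equation}\label{corner}
G(\alpha,\beta)=\Theta(\tau,\sigma)-\Theta(\zeta,\xi).
\end{equation}
Given further integers $0\leq\eta<\alpha$, $M\geq16\alpha$ and $L\geq\alpha$, we
write $\alpha'=\alpha-\eta$. The associated \emph{block} consists of the
following data for \S\ref{varieties}, with $m=10$, $g=2$ and $k_1=5$:
\begin{align*}
(a_k)&=(\alpha',\alpha',\alpha',\alpha',M,\alpha,\alpha,\alpha,\alpha,\alpha),
\qquad(b_h)=(\beta,\beta+\zeta),\\
(c_k)&=(L,\,2\alpha',\,2\alpha',\,2\alpha',\,M+\alpha',\,
M+\alpha+\sigma-\beta,\,2\alpha,\,2\alpha,\,2\alpha,\,2\alpha).
\end{align*}
These data satisfy (\ref{admissible}), and $u=5\alpha-\tau$. By (\ref{slack}) we
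have $s_5=\sigma$, $t_1=\tau$, and $s_k=0$ for $k\neq5$.
\end{notations}

\begin{lemma}\label{box}
Let $x_0,y_0>0$ satisfy $2x_0+\sigma\leq y_0$, $2y_0+\tau\leq5x_0$ and
$G(x_0,y_0)>0$. Then $G$ is positive on $[0,x_0]\times[0,y_0]$, except at the
origin.
\end{lemma}

\begin{proof}
We have $\partial G/\partial x\leq0$ on the side $y=y_0$ of the rectangle, and
$\partial G/\partial y\leq0$ on the side $x=x_0$. So $G\geq G(x_0,y_0)>0$ on
these two sides. Every nonzero point of the rectangle is of the form
$(\lambda x,\lambda y)$, with $(x,y)$ on one of these sides and
$0<\lambda\leq1$. Since $\sigma,\tau\geq0$, we have
$G(\lambda x,\lambda y)\geq\lambda^2G(x,y)>0$.
\end{proof}

\begin{theorem}\label{decomposition}
Let $\pi:\tS\to\Sc$ be defined by a block with $M=16\alpha$ and $L=25\alpha$.
Put
\[
\Gamma=\Theta(\zeta,\xi)-\Theta(\tau,\sigma)-10\eta^2,
\]
and assume that
\begin{equation}\label{hyp}
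\eta>0,\qquad\zeta\geq5\eta,\qquad0\leq\Gamma\leq\min(5\eta,\ \xi-4\eta).
\end{equation}
Then $\Sc$ contains $\Delta:=\bF_{u,v}(F_5)$, and with $p(k)$ as in
\textup{(\ref{partitions})} we have
\[
R\pi_*\bQ_{\tS}[n]\cong IC^{\bullet}_{\Sc}\oplus\bigoplus_{k=0}^{\Gamma}
\bQ_{\Delta}[\dim\Delta+\Gamma-2k]^{\oplus p(\min(k,\Gamma-k))}.
\]
\end{theorem}

\begin{proof}
Note that $v=M+4\alpha'+5\alpha\leq n_1$. Also
$\alpha\geq\zeta+2\xi\geq13\eta$, so that $\Gamma\leq\alpha'$. We write $e$ for
$e_1$, and we put
\[
d^*=(\alpha',2\alpha',3\alpha',4\alpha',5\alpha,4\alpha,3\alpha,2\alpha,\alpha),
\qquad\cc=\zc(d^*,\beta).
\]

\smallskip
\emph{Step 1: $\dim\cc=n+\Gamma$, and every other stratum $\zc(d,e)$, apart from
the diagonal, has dimension less than $n$.}

Let $(d,e)$ be admissible and put $x=d_5/5$. Then $x\leq\alpha$, $e\leq\beta$
and
\[
Q(d,e)=\frac12\sum_{k=1}^{10}(d_k-d_{k-1})^2-5xe+e^2+5\sigma x+\tau e.
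\]
The first five differences $d_k-d_{k-1}$ have sum $5x$, and the last five have
sum $-5x$. By Cauchy--Schwarz each group contributes at least $\frac52x^2$, so
$Q(d,e)\geq G(x,e)$.

We can do better for the first group. For $k\leq4$ write
$d_k-d_{k-1}=\alpha'-y_k$, with $y_k\in\bN$, and let $Y=y_1+\dots+y_4$. Then
$d_5-d_4=5x-4\alpha'+Y$, and
\[
\frac12\sum_{k=1}^5(d_k-d_{k-1})^2=\frac52x^2+10(x-\alpha')^2+5(x-\alpha')Y
+\frac12\Bigl(Y^2+\sum y_k^2\Bigr).
\]
Setting $\widetilde G(x,y)=G(x,y)+10(x-\alpha')^2$, we get
\begin{equation}\label{better}
Q(d,e)\geq\widetilde G(x,e)+5(x-\alpha')Y+\tfrac12Y^2,
\end{equation}
with equality for $d=d^*$.

The function $\widetilde G$ is strictly convex. By (\ref{cone}) and
(\ref{corner}), at $(\alpha,\beta)$ it has value $-\Gamma$ and partial
derivatives $-5(\xi-4\eta)$ and $-\zeta$. Suppose that $5x\leq5\alpha$ and
$y\leq\beta$ are integers, with $(x,y)\neq(\alpha,\beta)$. Then (\ref{hyp})
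gives
\begin{equation}\label{convex}
\widetilde G(x,y)>-\Gamma+(\xi-4\eta)(5\alpha-5x)+\zeta(\beta-y)\geq0.
\end{equation}

We now distinguish three cases.
\begin{itemize}
\item Suppose $x\leq\alpha'$. By (\ref{convex}) we have
$G(\alpha',\beta)=\widetilde G(\alpha',\beta)>0$. Moreover
$2\alpha'+\sigma\leq\beta$ and $2\beta+\tau=5\alpha-\zeta\leq5\alpha'$. So Lemma
\ref{box} gives $Q(d,e)\geq G(x,e)>0$, unless $x=e=0$. If $x=e=0$, then
$Q(d,e)=\frac12\sum(d_k-d_{k-1})^2$, which is positive unless $d=0$.
\item Suppose $x>\alpha'$ and $(x,e)\neq(\alpha,\beta)$. Then $Q(d,e)>0$ by
(\ref{better}) and (\ref{convex}).
\item Suppose $(x,e)=(\alpha,\beta)$. If $Y\geq1$, then (\ref{better}) gives
$Q(d,e)>-\Gamma+5\eta\geq0$. If $Y=0$, then admissibility forces $d=d^*$, and
$Q(d^*,\beta)=-\Gamma$.
\end{itemize}
The pair $(d^*,\beta)$ is admissible and $2\beta\leq i_5-5\alpha$. So Step 1
follows from Proposition \ref{strata}.

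\smallskip
\emph{Step 2: $\cc$ lies over $\Delta$, and its part over the complement of}
\[
\Delta^0=\{(U,V)\in\Delta:\ V+F_1=F_5,\ \ U\cap F_4=0\}
\]
\emph{has dimension less than $n$.}

On $\cc$ we have $W_5+W'_5=V$, so that $V\subseteq F_5$. We also have
$W_k\cap W'_k=0$ for $k\leq4$. Put $B_k=W_k\oplus W'_k$ for $k\leq4$, and
$B_5=V$. This defines a map from $\cc$ to the tower $\mathcal B$ of all flags
$B_1\subset\dots\subset B_5$ of these dimensions with $B_k\subseteq F_k$. A
fibre of this map depends only on the filtered vector space $B_\bullet$, so all
the fibres are isomorphic.

If $V+F_1\neq F_5$, then for some $1\leq k\leq4$ there is a hyperplane $H$ of
$F_5$ which contains $V+F_k$ but not $F_{k+1}$. For fixed $H$, the flags
contained in $H$ form the tower in which $F_j$ is replaced by $F_j\cap H$. It
has codimension $v-2k\alpha'$ in $\mathcal B$. The hyperplane depends on
$n_5-n_k-1$ parameters, and $n_5-n_k=M+9\alpha'-2k\alpha'$. So the locus
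$V+F_1\neq F_5$ has codimension at least
\[
v-M-9\alpha'+1=5\eta+1>\Gamma
\]
in $\mathcal B$, and its preimage in $\cc$ has dimension less than $n$.

Now fix $(W_\bullet,W'_\bullet)$ with $V+F_1=F_5$. Then
\begin{equation}\label{transversal}
\dim V\cap F_k=v-(n_5-n_k)=2k\alpha'+5\eta\qquad(1\leq k\leq4),
\end{equation}
and in particular $\dim V\cap F_4\leq8\alpha$. As in (\ref{Phi}), the pairs
$(Z_\bullet,Z'_\bullet)$ are parametrized, modulo a free group action, by the
injective maps $\phi:\bC^u\to V$ in
\[
\Phi=\operatorname{Hom}(\bC^\beta,W_5)\oplus\operatorname{Hom}(\bC^\beta,W'_5)
\oplus\operatorname{Hom}(\bC^\zeta,V).
\]
For a nonzero $z\in\bC^u$, the image of the linear map $\phi\mapsto\phi(z)$
contains $W_5$ or $W'_5$. So the condition $\phi(z)\in F_4$ has codimension at
least $i_5-8\alpha\geq8\alpha$ in $\Phi$. The line spanned by $z$ depends on
$u-1<5\alpha$ parameters. Hence the condition $U\cap F_4\neq0$ has codimension
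greater than $3\alpha\geq\Gamma$. This completes Step 2.

\smallskip
\emph{Step 3: the supports.}

By the first two steps, the part of $\cc$ over $\Delta^0$ has dimension
$n+\Gamma$; in particular it is not empty. By (\ref{transversal}), the open
subset $\Delta^0$ of $\Delta$ is a single $\mathbf P$-orbit. Hence
$\Delta\subseteq\Sc$.

Suppose that $m_{O,i}\neq0$ in (\ref{general}); we may assume $i\geq0$. A fibre
over $O$ then has nonzero cohomology in degree $n-\dim O+i>0$. So the part of
$\tS\times_{\Sc}\tS$ which lies over $O$ and off the diagonal has dimension at
least $n$. By Steps 1 and 2, this forces $O=\Delta^0$.

\smallskip
\emph{Step 4: the multiplicities.}

Let $T$ be the fibre of $\pi$ over $(U,V)\in\Delta^0$, and let $f=\dim T$. The
part of the fibre product over $\Delta^0$ has dimension
\begin{equation}\label{defect}
\dim\Delta+2f=n+\Gamma.
\end{equation}
To give a point of $T$, we choose $W_k\subseteq V\cap F_k$ for $k=1,\dots,4$,
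then $Z_1\subseteq U$, then $W_5\subseteq V$ containing $W_4+Z_1$, and finally
$W_6,\dots,W_9\subseteq V$. The sum $W_4+Z_1$ is always direct, because
$U\cap F_4=0$. Thus $T$ is a tower of ten Grassmann bundles, with fibres
\begin{equation}\label{fibre}
\begin{gathered}
\bG_{\alpha'}(\bC^{(k+1)\alpha'+5\eta})\ \ (k=1,\dots,4),\qquad
\bG_\beta(\bC^{2\beta+\zeta}),\\
\bG_{M-\beta}(\bC^{M-\beta+5\alpha}),\qquad
\bG_\alpha(\bC^{k\alpha})\ \ (k=5,4,3,2).
\end{gathered}
\end{equation}
In each of them the subspace has dimension and codimension at least
$\alpha'\geq\Gamma$. Therefore $T$ has no odd cohomology, and
$\dim H^{2k}(T)=p(k)$ for $k\leq\Gamma$.

The stalks of $IC^{\bullet}_{\Sc}$ on $\Delta^0$ vanish in degrees
$\geq-\dim\Delta$. For $i\geq0$ we deduce from (\ref{general}), (\ref{defect})
and Poincar\'e duality that
\[
m_{\Delta^0,i}=\dim H^{n-\dim\Delta+i}(T)=\dim H^{\Gamma-i}(T).
\]
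The theorem follows, since $m_{\Delta^0,-i}=m_{\Delta^0,i}$ and $\Delta$ is
smooth.
\end{proof}

\begin{corollary}\label{family}
For $N\geq1$, let $\Sc_N\supset\Delta_N$ be the varieties of Theorem
\ref{decomposition} for
\[
(\sigma,\tau,\xi,\zeta,\eta)=(0,\ 23N+1,\ 7N,\ 7N+1,\ N).
\]
They form a linear family for which \textup{(\ref{introdec})} holds. No $\Sc_N$
has a small resolution.
\end{corollary}

\begin{proof}
Here $\alpha=44N+2$, $\beta=95N+4$ and
\[
\Gamma=(7N+1)^2+35N(7N+1)+245N^2-(23N+1)^2-10N^2=3N.
\]
So (\ref{hyp}) holds. The last assertion follows from Lemma \ref{nef} and
\S\ref{canonical}.
\end{proof}

\begin{remark}
Step 4 is the computation familiar from resolutions with two strata \cite{DGF}.
The new feature is that there is only one proper support, although the fibre
over it is built from Grassmannians of large rank and corank. For the special
Schubert varieties of \cite{Fr}, the fibre over the largest proper support is a
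projective space.
\end{remark}

\section{Absence of closed formulas}

A sequence $(f_N)$ in $\bQ(q)$ is \emph{$q$-holonomic} if, for large $N$, it
satisfies a recurrence
\[
\sum_{j=0}^rC_j(q,q^N)f_{N+j}=0
\]
whose coefficients are polynomials over $\bQ$, not all zero. A sequence of
numbers is \emph{holonomic} if it satisfies such a recurrence with coefficients
in $\bQ[N]$. Both classes are closed under sums, under products and under
restriction to an arithmetic progression. They also contain the usual closed
formulas. Consider a sum
\begin{equation}\label{multisum}
\sum_{z}(-1)^{\ell_0(N,z)}q^{\psi(N,z)}\prod_{j=1}^s
\genfrac{[}{]}{0pt}{}{\ell_j(N,z)}{\ell'_j(N,z)}_q ,
\end{equation}
where the $\ell_j,\ell'_j$ are affine linear, $\psi$ is quadratic, all of them
are integer valued, and $z\in\bZ^r$ runs over a finite set defined by integral
linear inequalities in $(N,z)$. Any such sum is $q$-holonomic, and its value at
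$q=1$ is holonomic. We refer to \cite{Zei} and \cite{GL} for these facts.

We extend $p(k)$ by zero to negative $k$, and put
\[
\mu_\Gamma(q)=\sum_{k\in\bZ}p(\min(k,\Gamma-k))\,q^k.
\]

\begin{lemma}\label{mu}
As $\Gamma$ runs through any infinite arithmetic progression in $\bN$, the
sequence $\mu_\Gamma(1)$ is not holonomic and the sequence $\mu_\Gamma(q)$ is
not $q$-holonomic.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\Gamma=\Gamma_0+2\lambda r$, with
$\lambda\geq1$ an integer and $r\in\bN$.

The first assertion follows by a standard argument. By the asymptotics of the
partition function, $\log\mu_\Gamma(1)$ is eventually between two positive
multiples of $\sqrt r$. So the series $\sum_r\mu_\Gamma(1)z^r$ has integer
coefficients and radius of convergence $1$. It is not rational, because its
coefficients grow faster than any polynomial. The P\'olya--Carlson theorem
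\cite{Ca} says that such a series has the unit circle as a natural boundary. On
the other hand, the generating series of a holonomic sequence satisfies a linear
differential equation with polynomial coefficients. So it has only finitely many
singular points on its circle of convergence.

Suppose now that $\mu_\Gamma(q)$ is $q$-holonomic. Then so is
\[
w_r(q)=q^{-\lambda r}\bigl(\mu_{\Gamma+4\lambda}
-(1+q^{2\lambda})\mu_{\Gamma+2\lambda}+q^{2\lambda}\mu_\Gamma\bigr).
\]
For $k\leq\Gamma/2+\lambda$, the coefficient of $q^k$ inside the brackets is
\[
p(k)-p(k)-p(k-2\lambda)+p(k-2\lambda)=0.
\]
By the symmetry $k\mapsto\Gamma+4\lambda-k$, it also vanishes for
$k\geq\Gamma/2+3\lambda$. Hence the $w_r$ are polynomials of bounded degree.

Write a nontrivial recurrence as $\sum_{i,j}C_{ij}(q)q^{ir}w_{r+j}=0$, with
$C_{ij}\in\bQ[q]$. For large $r$, terms with different $i$ involve different
powers of $q$. So for some $i$ we get a nontrivial relation
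$\sum_jC_{ij}(q)w_{r+j}=0$, valid for all large $r$. Divide it by the greatest
common divisor of its coefficients and put $q=1$. The result is a nontrivial
recurrence with constant coefficients for $w_r(1)$, which is the second
difference of the sequence $\mu_\Gamma(1)$. This contradicts the first
assertion.
\end{proof}

\begin{theorem}\label{noformula}
Let $\Sc_N$ be as in Corollary \ref{family}, and let $x_N$ be a general point of
$\Delta_N$. The sequences $IP(\Sc_N)$ and $IP_{x_N}(\Sc_N)$ are not
$q$-holonomic, and their values at $q=1$ are not holonomic. This remains true
along every infinite arithmetic progression. In particular, neither sequence is
a finite linear combination of sums of the form \textup{(\ref{multisum})}.
\end{theorem}

\begin{proof}
Let $T_N=\pi^{-1}(x_N)$ and $f_N=\dim T_N$. Taking hypercohomology and stalks in
Theorem \ref{decomposition}, and using (\ref{defect}), we get
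\begin{align*}
IP(\Sc_N)&=P(\tS_N)-q^{f_N-3N}\mu_{3N}(q)\,P(\Delta_N),\\
IP_{x_N}(\Sc_N)&=P(T_N)-q^{f_N-3N}\mu_{3N}(q).
\end{align*}
By \S\ref{varieties} and (\ref{fibre}), the polynomials $P(\tS_N)$,
$P(\Delta_N)$ and $P(T_N)$ are products of Gaussian binomials whose entries are
affine linear in $N$, and $f_N$ is quadratic in $N$. So these three sequences,
the sequence $q^{f_N-3N}$, and their reciprocals all satisfy recurrences of
order one. The same is true at $q=1$. If one of the assertions failed, the
closure properties would therefore make $\mu_{3N}(q)$ $q$-holonomic, or
$\mu_{3N}(1)$ holonomic, along an arithmetic progression. This is excluded by
Lemma \ref{mu}.
\end{proof}

\begin{remark}
Since there is a single parameter, it does not help to split a formula into
finitely many cases by polynomial inequalities and congruences. One of the cases
would contain an infinite arithmetic progression.
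\end{remark}

\begin{corollary}\label{isotropic}
The polynomials $IP_{x_N}(\Sc_N)$ are also Kazhdan--Lusztig polynomials of
Schubert varieties in symplectic Grassmannians, and in odd and even orthogonal
Grassmannians. These varieties are defined by a fixed number of rank conditions,
with all dimensions affine linear in $N$.
\end{corollary}

\begin{proof}
We have $\Sc_N\subset\bF_{u,v}(\bC^l)$ with $0<u<v<l$. Regard $\Lambda=\bC^l$ as
a maximal isotropic subspace of a symplectic space of dimension $2l$, or of an
orthogonal space of dimension $2l$ or $2l+1$. Let $\Omega$ be the variety of
isotropic subspaces $E$ with $\dim E=l-v+u$ and $\dim E\cap\Lambda=u$. By Witt's
theorem, $\Omega$ is an orbit of the parabolic subgroup stabilizing $\Lambda$.
The equivariant map
\[
\Omega\to\bF_{u,v}(\Lambda),\qquad E\mapsto(E\cap\Lambda,\ E^\perp\cap\Lambda)
\]
is a smooth fibration. Its fibres are connected, since $\Omega$ is connected and
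the base is simply connected. The preimage of $\Sc_N$ is thus irreducible,
locally closed and stable under a Borel subgroup. So it is open in a Schubert
variety, and smooth pull-back preserves local intersection cohomology.
\end{proof}

\section{Small resolutions and Diophantine equations}

We now put several blocks in a row, inside one two-step flag variety, in such a
way that they do not interact.

\begin{notations}\label{chain}
For $\nu=1,\dots,\kappa$, let $(\sigma_\nu,\tau_\nu,\xi_\nu,\zeta_\nu)$ be a
nonzero element of $\bN^4$. Let $\alpha_\nu$, $\beta_\nu$ and $G_\nu$ be as in
Notations \ref{block}, and put
\[
\Sigma=\alpha_1+\dots+\alpha_\kappa,\qquad M=16\Sigma,\qquad L=25\kappa\Sigma.
\]
We form the $\kappa$ blocks with these values of $M$ and $L$ and with $\eta=0$,
and we concatenate their sequences $(a_k)$, $(b_h)$, $(c_k)$. With $m=10\kappa$,
$g=2\kappa$ and $k_h=5h$, this defines $\pi:\tS\to\Sc$ as in \S\ref{varieties}.
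We have $u\leq5\Sigma$ and $v=9\Sigma+\kappa M\leq n_1$. By (\ref{slack}),
\begin{equation}\label{chainslack}
\begin{gathered}
s_{10\nu-5}=\sigma_\nu,\qquad t_{2\nu-1}=\tau_\nu\qquad(\nu\leq\kappa),\\
s_{10\nu}\geq24\kappa\Sigma,\qquad t_{2\nu}\geq11\Sigma\qquad(\nu<\kappa),
\end{gathered}
\end{equation}
and the remaining $s_k$ vanish.
\end{notations}

\begin{theorem}\label{criterion}
The Schubert variety $\Sc$ of Notations \ref{chain} has a small resolution if
and only if
\[
\Theta(\tau_\nu,\sigma_\nu)>\Theta(\zeta_\nu,\xi_\nu)\qquad
\text{for }\nu=1,\dots,\kappa.
\]
In that case $\pi$ itself is small.
\end{theorem}

\begin{proof}
By (\ref{chainslack}) and \S\ref{canonical}, $K_{\tS}$ is $\pi$-nef. In view of
Lemma \ref{nef} and (\ref{corner}), we must show that $\pi$ is small if and only
if $G_\nu(\alpha_\nu,\beta_\nu)>0$ for all $\nu$.

Suppose that $G_\nu(\alpha_\nu,\beta_\nu)\leq0$ for some $\nu$. Put
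\[
(d_{10\nu-9},\dots,d_{10\nu-1})=\alpha_\nu\cdot(1,2,3,4,5,4,3,2,1),\qquad
e_{2\nu-1}=\beta_\nu,
\]
and let all the other entries of $d$ and $e$ be zero. This pair is admissible,
and $Q(d,e)=G_\nu(\alpha_\nu,\beta_\nu)$. Proposition \ref{strata}(2) applies
with $h_0=2\nu-1$, because $j_{2\nu-2}\leq i_{10\nu-10}$ and
$2\beta_\nu\leq M-\alpha_\nu$. So $\dim\zc(d,e)\geq n$, and $\pi$ is not small.

Conversely, suppose that $G_\nu(\alpha_\nu,\beta_\nu)>0$ for all $\nu$, and let
$(d,e)$ be admissible. Put $\bar d=\max_\nu d_{10\nu}$,
$\bar e=\max_\nu e_{2\nu}$ and
\[
x_\nu=\tfrac15\max(d_{10\nu-5}-\bar d,\,0),\qquad
y_\nu=\max(e_{2\nu-1}-\bar e,\,0).
\]
Admissibility gives $x_\nu\leq\alpha_\nu$ and $y_\nu\leq\beta_\nu$, and also
$e_h\leq u\leq5\Sigma$ for all $h$.

We estimate the terms of (\ref{Q}) that belong to the $\nu$-th block. By
Cauchy--Schwarz, the squares with $10\nu-9\leq k\leq10\nu$ contribute at least
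$5x_\nu^2$. The squares with $h=2\nu-1$ and $h=2\nu$ contribute at least
$y_\nu^2$. The linear terms with $k=10\nu-5$ and $h=2\nu-1$ contribute at least
$5\sigma_\nu x_\nu+\tau_\nu y_\nu$. The two subtracted terms satisfy
\begin{align*}
&(e_{2\nu-2}+e_{2\nu-1})d_{10\nu-5}+(e_{2\nu-1}+e_{2\nu})d_{10\nu}\\
&\qquad\leq(\bar e+e_{2\nu-1})(5x_\nu+2\bar d)
\leq5x_\nu y_\nu+10\alpha_\nu\bar e+20\Sigma\bar d.
\end{align*}
By (\ref{chainslack}), the linear terms with $k=10\nu$ and $h=2\nu$, for
$\nu<\kappa$, add up to at least $24\kappa\Sigma\bar d+11\Sigma\bar e$.
Altogether,
\[
Q(d,e)\geq\sum_\nu G_\nu(x_\nu,y_\nu)+4\kappa\Sigma\bar d+\Sigma\bar e.
\]
By (\ref{cone}) and Lemma \ref{box}, the right side is positive unless $\bar d$,
$\bar e$ and all the $x_\nu$, $y_\nu$ vanish. In that case $e=0$ and
$Q(d,e)\geq\frac12\sum(d_k-d_{k-1})^2$, which is positive unless $d=0$. So $\pi$
is small by Proposition \ref{strata}(1).
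\end{proof}

\begin{remark}
Take $\kappa=1$ and $\tau=\xi=0$. We get a linear family with the two parameters
$\sigma$ and $\zeta$, whose members have a small resolution if and only if
$\zeta<\sqrt5\,\sigma$.
\end{remark}

\begin{theorem}\label{universality}
From any polynomial $D\in\bZ[x_1,\dots,x_r]$ one can effectively construct an
integer $r'\geq r$ and a linear family $(\Sc_z)_{z\in\bN^{r'}}$ of Schubert
varieties in two-step flag varieties, such that the projection
$\bN^{r'}\to\bN^r$ induces a bijection
\[
\{z:\ \Sc_z\text{ has a small resolution}\}\longrightarrow
\{x\in\bN^r:\ D(x)=0\}.
\]
\end{theorem}

\begin{proof}
We begin with the usual reduction to equations of degree two. Write $D=0$ as an
equality between two polynomials with coefficients in $\bN$. Make it linear by
repeatedly introducing a new variable for a product of two variables. Then
replace each equation $w=xx'$ by
\[
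x''=x+x',\quad y=x^2,\quad y'=x'^2,\quad y''=x''^2,\quad2w+y+y'=y''.
\]
All the new variables range over $\bN$ and are determined by the old ones.
Finally, split each equation into two inequalities. We arrive at a finite system
in a variable $z\in\bN^{r'}$, whose solutions project bijectively onto those of
$D=0$. Each inequality has one of the forms
\[
\ell\geq\ell',\qquad y\geq x^2,\qquad y\leq x^2,
\]
where $x,y$ are coordinates of $z$, and $\ell,\ell'$ are affine linear with
coefficients in $\bN$.

To each inequality we attach a quadruple, according to the following table.
\[
\begin{array}{c|c|c}
&(\sigma,\ \tau,\ \xi,\ \zeta)&\Theta(\tau,\sigma)-\Theta(\zeta,\xi)\\ \hline
\ell\geq\ell'&(0,\ \ell+1,\ 0,\ \ell')&(\ell+1)^2-\ell'^2\\
y\geq x^2&(4x+6,\ 10y+20x+9,\ 0,\ 10y+30x+23)&20(y-x^2)+2\\
y\leq x^2&(0,\ 10y+30x+21,\ 4x+6,\ 10y+20x+7)&20(x^2-y)+2
\end{array}
\]
The last column follows from $\Theta(t,2s)=(t+5s)^2-5s^2$. In each row it is
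positive exactly when the inequality holds. The quadruples are nonzero elements
of $\bN^4$ which depend affine linearly on $z$. So Notations \ref{chain} turn
them into a linear family, and we conclude by Theorem \ref{criterion}.
\end{proof}

\begin{corollary}\label{undecidable}
Every recursively enumerable subset of $\bN$ is of the form
\[
\{z_1:\ z\in\bN^r,\ \Sc_z\text{ has a small resolution}\}
\]
for some linear family of Schubert varieties in two-step flag varieties. No
algorithm decides whether a given linear family has a member with a small
resolution.
\end{corollary}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, every
recursively enumerable subset of $\bN$ is the set of first coordinates of the
solutions in natural numbers of a polynomial equation, and the solvability of
such equations is undecidable. Now apply Theorem \ref{universality}.
\end{proof}

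\begin{remark}
The results of this section also hold in flag varieties with more steps,
including complete flag varieties. Indeed, one can pull $\pi$ back along the
projection to $\bF_{u,v}(\bC^l)$. This preserves the relative nefness of the
canonical class, and the pull-back is small if and only if $\pi$ is.
\end{remark}

\end{document}
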